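\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\tup}[2]{\langle #1\rangle^{#2}}

\title{Finite generation of symmetric ideals of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

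\begin{abstract}
Let $A$ be a commutative Noetherian ring, let $R$ be the polynomial ring over $A$ in the off-diagonal entries of finitely many infinite tensors, and let $D_r$ be the ideal of off-diagonal $(r+1)$-minors of their flattenings. If one of the tensors has order at least two, we prove that $R/D_r$ is Noetherian up to symmetry exactly when $r=1$ or $A$ contains $\Q$. The main step multiplies each entry by a Vandermonde polynomial in new indeterminates, which removes the difficulty caused by the missing diagonal. It follows that in characteristic zero, every subalgebra of $A[t_1,t_2,\dots]$ generated by finitely many orbits is Noetherian and finitely presented up to symmetry. This settles stabilization problems from chemistry and factor analysis. In every positive characteristic we give a polynomial whose chain of relation ideals does not stabilize. Hence a conjecture of Draisma, Eggermont, Farooq and Meier holds over $A$ if and only if $A$ contains $\Q$.
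\end{abstract}

\maketitle

\section{Introduction}

Hilbert's basis theorem survives the passage to infinitely many indeterminates if generators are counted up to symmetry. Cohen \cite{C67}, and independently Aschenbrenner and Hillar \cite[Theorem~1.1]{AH}, showed that over a Noetherian ring $A$, every ideal of $A[t_1,t_2,\dots]$ invariant under permutations of the $t_i$ is generated by finitely many orbits. Many applications, however, concern subalgebras of this ring. Their generators carry several indices, and for polynomial rings in such indeterminates the theorem is false \cite[Proposition~5.2]{AH}. In this article we determine exactly when a bound on rank restores it.

We work in the following setting. Let $\Sy$ be the group of permutations of $\Omega=\{1,2,\dots\}$, and let $\tup{\Omega}{k}$ be the set of $k$-tuples of distinct elements of $\Omega$. Fix a nonzero commutative Noetherian ring $A$ and integers $k_1,\dots,k_m\geq0$, and put
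\[
R=A\big[x_{a,\bu}: 1\leq a\leq m,\ \bu\in\tup{\Omega}{k_a}\big],
\qquad \sigma x_{a,\bu}=x_{a,\sigma\bu}\quad(\sigma\in\Sy).
\]
A ring on which $\Sy$ acts is \emph{$\Sy$-Noetherian} if each of its invariant ideals is generated by finitely many orbits. Equivalently, it is a Noetherian module over its skew group ring.

For a tuple $\bv$, write $\bv[\nu,i]$ for the result of inserting $i$ as the $\nu$th entry. An \emph{off-diagonal $n$-minor} is a determinant
\begin{equation}\label{minor}
\det\big(x_{a,\bv_\beta[\nu,i_\alpha]}\big)_{1\leq\alpha,\beta\leq n},
\end{equation}
where $1\leq\nu\leq k_a$, the $\bv_\beta$ lie in $\tup{\Omega}{k_a-1}$, and $i_1,\dots,i_n$ are distinct indices which occur in no $\bv_\beta$. For $r\geq1$, let $D_r$ be the ideal generated by the off-diagonal $(r+1)$-minors. If all $k_a\leq1$, then $D_r=0$, and $R$ is $\Sy$-Noetherian by \cite{C87,HS}. Our main result decides all the remaining cases.

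\begin{thm}\label{main}
Suppose that some $k_a\geq2$. Then $R/D_r$ is $\Sy$-Noetherian if and only if $r=1$ or $A$ contains $\Q$.
\end{thm}

The ring $A[t_1,t_2,\dots]$ is a quotient of $R/D_1$, and each of its subalgebras generated by finitely many orbits is a quotient of some $R/D_r$. This leads to our second theorem, in which $c$ ranges over an arbitrary finite set and $i$ over $\Omega$.

\begin{thm}\label{dichotomy}
The following are equivalent:
\begin{enumerate}
\item $A$ contains $\Q$.
\item Every subalgebra of every $A[t_{c,i}]$ which is generated by finitely many orbits is $\Sy$-Noetherian.
\item The kernel of every equivariant $A$-algebra homomorphism $R\to A[t_{c,i}]$, for any $k_1,\dots,k_m$, is generated by finitely many orbits.
\item For all $k$ and all $f\in A[y_1,\dots,y_k]$, the chain of ideals of relations among the $f(t_{u_1},\dots,t_{u_k})$ stabilizes modulo the symmetric group.
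\end{enumerate}
\end{thm}

Statement (4), made precise in Section~\ref{chem}, is the problem from chemistry which motivated \cite{AH}. Draisma \cite{D10} solved it for Vandermonde polynomials in characteristic zero. Draisma, Eggermont, Krone and Leykin \cite{DEKL} proved (2)--(4) for monomials over any $A$, and left (3) open in general. The closest earlier work is that of Draisma, Eggermont, Farooq and Meier \cite{DEFM}. Using the same off-diagonal minors, they proved the set-theoretic versions of (2) and (3), and they conjectured that kernels as in (3) are finitely generated over every Noetherian ring. We prove their conjecture when $A\supseteq\Q$ and disprove it for every other $A$. We also answer the finiteness question of Drton, Sturmfels and Sullivant \cite[Question~29]{DSS} on factor analysis, and a problem of da~Costa and Krasilnikov \cite{dCK} on rings generated by maximal minors.

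\begin{ex}
Theorem~\ref{main} is not a formal consequence of its set-theoretic version. Take $m=1$ and $k_1=2$, and let $I$ be generated by the squares of the indeterminates. Then $D_1\subseteq\sqrt I$. Yet the orbits of the monomials $x_{(1,2)}x_{(2,3)}\cdots x_{(n,1)}$ generate an ideal of $R/I$ which no finite number of orbits generates, because no cycle contains a shorter one.
\end{ex}

The paper is organized as follows. Section~\ref{rank} collects the known results that we need and shows how to pass from off-diagonal tensors to complete ones. Section~\ref{proof} proves Theorem~\ref{main}. In Section~\ref{chains} we turn to chains of ideals in finitely many indeterminates. The final section treats the problems from chemistry and statistics, and completes the proof of Theorem~\ref{dichotomy} with a counterexample.

\section{The Vandermonde Twist}\label{rank}

We first recall two finiteness theorems and the invariant theory which applies to tensors with all their entries present. We then introduce the substitution named in the heading and show that it preserves boundedness of rank.

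\subsection{Preliminaries}
Let $\Inc$ be the monoid of strictly increasing maps $\Omega\to\Omega$. It acts on our rings through the indices. A polynomial involves only finitely many indices, so every $\Sy$-invariant ideal is $\Inc$-invariant. A ring or module is \emph{$\Inc$-Noetherian} if its $\Inc$-invariant ideals or submodules satisfy the ascending chain condition.

\begin{thm}[\cite{C87,HS}; see also {\cite[Section~1]{DEKL}}]\label{cohen}
For every Noetherian ring $A$, the ring $A[t_{c,i}]$ is $\Sy$-Noetherian. \qed
\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{DEKL}}]\label{toric}
Let $\phi\colon R\to A[t_{c,i}]$ be an equivariant $A$-algebra homomorphism which sends each indeterminate to a monomial. Then $\ker\phi$ is generated by finitely many orbits, and the image of $\phi$ is $\Inc$-Noetherian. \qed
\end{thm}

An off-diagonal $(r+1)$-minor involves at most $k_a(r+1)$ indices, so $D_r$ is generated by finitely many orbits. Its relevance comes from the next observation, which is also used in \cite{DEFM}.

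\begin{lem}\label{polyrank}
Let $A'$ be a commutative $A$-algebra with trivial $\Sy$-action, and let $\phi\colon R\to A'[t_{c,i}]$ be an equivariant $A$-algebra homomorphism. If each of the polynomials $f_a=\phi(x_{a,(1,\dots,k_a)})$ has at most $r$ terms, then $\phi(D_r)=0$.
\end{lem}

\begin{proof}
The polynomial $f_a$ is fixed by every permutation fixing $1,\dots,k_a$, so it involves no other index. Split each of its terms into a monomial in the $t_{c,\nu}$ and a factor free of the index $\nu$. This writes the image of the matrix in \eqref{minor} as a sum of at most $r$ products of a column by a row.
\end{proof}

\subsection{Complete tensors}
Let $T=\Q[z_\bu:\bu\in\Omega^k]$, where $k\geq1$ and repeated indices are now allowed. The $\nu$th \emph{flattening} of $z$ is the matrix $(z_{\bv[\nu,i]})$ with rows $i\in\Omega$ and columns $\bv\in\Omega^{k-1}$. Fix $q\geq1$. Let $U$ be the polynomial ring over $\Q$ in indeterminates $y_\bj$ and $\xi^\nu_{j,i}$, where $\bj\in\{1,\dots,q\}^k$, $1\leq\nu\leq k$, $1\leq j\leq q$ and $i\in\Omega$. Define
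\[
\Phi\colon T\to U,\qquad z_\bu\mapsto\sum_\bj y_\bj\,\xi^1_{j_1,u_1}\cdots\xi^k_{j_k,u_k}.
\]
The group $G=\GL_q^k$ acts on $y$ as on a tensor, and dually on the vectors $(\xi^\nu_{j,i})_j$, so that the $\Phi(z_\bu)$ are invariant. The following lemma is known (see \cite{LW} for the kernel); we include the short proof.

\begin{lem}\label{fft}
The image of $\Phi$ is $U^G$, and its kernel is generated by the $(q+1)$-minors of the flattenings of $z$.
\end{lem}

\begin{proof}
It suffices to treat the index set $\{1,\dots,n\}$ for each $n\geq q$. Consider an invariant which is homogeneous in $y$ and in each $\xi^\nu$. The action of scalar matrices shows that all these degrees are equal. By complete reducibility, the invariant lifts to the corresponding product of tensor powers. There the first fundamental theorem for $\GL_q$ \cite{GW} says that the invariants are spanned by complete contractions. These map to products of elements $\Phi(z_\bu)$, which proves the first claim.

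The minors clearly lie in the kernel. Conversely, $T=\Sym(V_1\otimes\cdots\otimes V_k)$ with $V_\nu=\Q^n$, and $\ker\Phi$ is stable under $\prod_\nu\GL(V_\nu)$. Take an irreducible summand of $\ker\Phi$, of highest weight $(\lambda^1,\dots,\lambda^k)$. If every $\lambda^\nu$ had at most $q$ parts, a highest weight vector would involve only the $z_\bu$ with $\bu\in\{1,\dots,q\}^k$. But $\Phi$ is injective on polynomials in those indeterminates, as the substitution $\xi^\nu_{j,i}=\delta_{ji}$ shows. So some $\lambda^\nu$ has more than $q$ parts. In the Cauchy decomposition $\Sym(V_\nu\otimes V')=\bigoplus_\lambda S_\lambda V_\nu\otimes S_\lambda V'$, the summands with more than $q$ parts make up the ideal of $(q+1)$-minors \cite{DEP}. Hence our summand lies in the ideal of minors of the $\nu$th flattening.
\end{proof}

For the rest of this section, assume that $A\supseteq\Q$ and that all $k_a\geq1$. Put
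\[
\widetilde R=A\big[s_i,\ z_{a,\bu}: i\in\Omega,\ 1\leq a\leq m,\ \bu\in\Omega^{k_a}\big],
\]
and let $E_q\subseteq\widetilde R$ be generated by the $(q+1)$-minors of all flattenings of the tensors $z_a$. The use of the Reynolds operator in the next proof is taken from \cite{D10}, where it is credited to Kuttler.

\begin{prop}\label{complete}
The ring $\widetilde R/E_q$ is $\Sy$-Noetherian.
\end{prop}

\begin{proof}
Form $U_a$ and $G_a$ as above for each $a$. Taking tensor products over $\Q$, Lemma~\ref{fft} identifies $\widetilde R/E_q$ with the subring
\[
C_0=A[s]\otimes\bigotimes_aU_a^{G_a}\qquad\text{of}\qquad C=A[s]\otimes\bigotimes_aU_a .
\]
There are only finitely many indeterminates $y_\bj$. So $C$ is $\Sy$-Noetherian, by Theorem~\ref{cohen} over the coefficient ring $A[y]$. The Reynolds operators of the $G_a$ give a $C_0$-linear retraction $C\to C_0$. Hence $IC\cap C_0=I$ for every ideal $I$ of $C_0$, and the chain condition descends to $C_0$.
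\end{proof}

\subsection{Removing the diagonal}
Proposition~\ref{complete} does not apply directly to $R/D_r$, since the entries with repeated indices are missing. Instead of trying to supply them, we multiply by a polynomial which vanishes where they would stand. For a tuple $\bu$ let $\Delta(\bu)=\prod_{\mu<\nu}(s_{u_\mu}-s_{u_\nu})$, and define an equivariant $A[s]$-algebra homomorphism
\[
\theta\colon\widetilde R\to(R/D_r)[s],\qquad
z_{a,\bu}\mapsto
\begin{cases}
\Delta(\bu)\,x_{a,\bu}&\text{if }\bu\in\tup{\Omega}{k_a},\\
0&\text{otherwise.}
\end{cases}
\]
For matrices, this is the commutator with the diagonal matrix of the $s_i$, an operation familiar from the theory of displacement rank.

We shall use the following degree bound. (A sharper description of such polynomials is due to Li and Li \cite{LL}.)

\begin{lem}\label{interp}
Let $k,r\geq1$ and $n=(2k-1)r+1$. Let $g$ be a polynomial in $n$ indeterminates over a $\Q$-algebra, of total degree at most $(k-1)n$. If $g$ vanishes at every point of $\N^n$ which has $r+1$ equal coordinates, then $g=0$.
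\end{lem}

\begin{proof}
Write $g=\sum_\gamma g_\gamma\prod_i\binom{s_i}{\gamma_i}$, summed over the $\gamma\in\N^n$ whose coordinate sum $|\gamma|$ is at most $(k-1)n$. Suppose $g\neq0$, and choose $\gamma$ with $g_\gamma\neq0$ and $|\gamma|$ minimal. Then $g(\gamma)=g_\gamma\neq0$, so no value occurs more than $r$ times in $\gamma$. Therefore
\[
|\gamma|\geq r\big(0+1+\cdots+(2k-2)\big)+(2k-1)=(k-1)n+k,
\]
a contradiction.
\end{proof}

\begin{prop}\label{twist}
If $k=\max_ak_a$ and $q=(2k-1)r$, then $\theta(E_q)=0$.
\end{prop}

\begin{proof}
Consider a minor of size $n=q+1$ in the $\nu$th flattening of $z_a$, with set of rows $I$. A column $\bv$ with a repeated entry is sent to zero, so we may assume that there is none. After applying $\theta$ and removing the factor $(-1)^{\nu-1}\Delta(\bv)$ from column $\bv$, the entry in row $i$ is
\begin{equation}\label{entry}
x_{a,\bv[\nu,i]}\prod_{j\in\bv}(s_i-s_j),
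\end{equation}
which is read as $0$ if $i$ occurs in $\bv$. Let $g$ be the determinant of this matrix, viewed as a polynomial in the $s_i$ with $i\in I$. Its total degree is at most $(k-1)n$.

Substitute natural numbers for these $s_i$, and suppose that they take a common value on a set $I_0\subseteq I$ of size $r+1$. If $\bv$ meets $I_0$, then \eqref{entry} vanishes for all $i\in I_0$. If $\bv$ does not meet $I_0$, then the product in \eqref{entry} is the same for all $i\in I_0$. Hence each $(r+1)$-minor in the rows $I_0$ is zero or a multiple of an off-diagonal $(r+1)$-minor. In both cases it vanishes modulo $D_r$. By Laplace expansion along $I_0$, the polynomial $g$ vanishes at the chosen point. Now Lemma~\ref{interp} gives $g=0$.
\end{proof}

\section{Proof of the Classification Theorem}\label{proof}

We prove the two positive assertions of Theorem~\ref{main}, with no restriction on the $k_a$, and then the negative one. Indeterminates with $k_a=0$ can always be absorbed into $A$.

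\subsection{Rings containing the rationals}

\begin{prop}\label{rational}
If $A\supseteq\Q$, then $R/D_r$ is $\Sy$-Noetherian.
\end{prop}

\begin{proof}
Take $q$ as in Proposition~\ref{twist}. For an invariant ideal $I$ of $R/D_r$, put $I^\sharp=\theta^{-1}(I[s])$. This is an invariant ideal of $\widetilde R$ containing $E_q$. By Proposition~\ref{complete}, it suffices to show that $I\subsetneq J$ implies $I^\sharp\subsetneq J^\sharp$.

Let $g\in J\setminus I$ be represented by a polynomial of degree at most $d$ whose indices are at most $n$, and put $\delta=\Delta(1,\dots,n)^d$. Every product of at most $d$ factors $\Delta(\bu)$, with the $\bu$ having distinct entries at most $n$, divides $\delta$ in $\Z[s]$. Since the $s_i$ lie in the image of $\theta$, we get $\delta g=\theta(h)$ for some $h$. Clearly $h\in J^\sharp$. The lexicographically leading coefficient of $\delta$ is $\pm1$, so $\pm g$ is a coefficient of $\delta g$. Thus $h\notin I^\sharp$.
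\end{proof}

\subsection{Rank one}
The ideal $D_1$ is in general smaller than the toric ideal to which Theorem~\ref{toric} applies. We bridge the gap by an induction, for which we need modules. If $\Sy$ acts on a ring $B$, let $F_l(B)$ be the free $B$-module with basis $\zeta_\bu$, $\bu\in\tup{\Omega}{l}$, and with the natural action. In particular $F_0(B)=B$.

\begin{prop}\label{rankone}
For every Noetherian ring $A$ and every $l\geq0$, the module $F_l(R/D_1)$ is $\Inc$-Noetherian.
\end{prop}

\begin{proof}
We induct on the multiset $\{k_1,\dots,k_m\}$, for all $A$ and $l$ at once. Replacing one member by finitely many smaller ones decreases the ordinal $\omega^{k_1}+\cdots+\omega^{k_m}$ (with the $k_a$ in decreasing order), so this is a well-founded process. We may assume that all $k_a\geq1$. Put $B=R/D_1$.

\emph{Step 1: the toric quotient.} The monomial map $\phi(x_{a,\bu})=\prod_\nu t_{(a,\nu),u_\nu}$ vanishes on $D_1$. Let $\overline B=B/\mathfrak p$ be its image. By Theorem~\ref{toric}, $\overline B$ is $\Inc$-Noetherian. For $l\geq1$, so is the ring obtained by adjoining the monomials $\zeta_\bu=\prod_{\nu\leq l}t_{(0,\nu),u_\nu}$ in new indeterminates. In that ring $(\zeta)/(\zeta)^2\cong F_l(\overline B)$. Hence $F_l(\overline B)$ is $\Inc$-Noetherian, and it remains to treat $\mathfrak pF_l(B)$.

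The kernel of $\phi$ is spanned by differences $\mu-\mu'$ of monomials with the same image. Different values of $a$ use different indeterminates $t$, so it is generated by such differences in which only one value of $a$ appears. By Theorem~\ref{toric}, finitely many orbits of these suffice. Thus $\mathfrak pF_l(B)$ is a finite sum of submodules, each generated by the orbit of one element $g=(\mu-\mu')\zeta_\bu$. Fix such a $g$, with $\mu$ and $\mu'$ of degree $d$ in the $x_{a,\bv}$.

\emph{Step 2: a filtration.} Choose pairwise disjoint tuples $\bv_1,\dots,\bv_d\in\tup{\Omega}{k_a}$ of new indices, not occurring in $g$. We claim that
\begin{equation}\label{buffer}
x_{a,\bv_1}\cdots x_{a,\bv_d}(\mu-\mu')=0\quad\text{in }B.
\end{equation}
Display a monomial as an array whose rows are its tuples. Modulo $D_1$ we may exchange two entries of a column, provided that no row acquires a repetition. Start with the $d$ rows of $\mu$ and the $d$ new rows $\bv_j$. Fill the new rows with the rows of $\mu'$, one entry at a time, each time exchanging a new index for an entry in an old row. The required entry is available, because the columns of $\mu$ and $\mu'$ agree up to order. No repetition arises, because each new index occurs only once and the rows of $\mu'$ have none. At the end, the old rows contain only new indices and can be rearranged into $\bv_1,\dots,\bv_d$. This proves \eqref{buffer}.

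Let $\mathcal M_j$ be the submodule generated by the orbit of $g_j=x_{a,\bv_1}\cdots x_{a,\bv_j}g$, so that $\mathcal M_0\supseteq\cdots\supseteq\mathcal M_d=0$. If $\bv$ avoids the indices used to write $g_j$, then $x_{a,\bv}g_j\in\mathcal M_{j+1}$. Hence $\mathcal M_j/\mathcal M_{j+1}$ is a quotient of a module of the form
\[
\mathcal N=\bigoplus_{\bu\in\tup{\Omega}{n}}(B/\mathfrak a_\bu)\,\zeta_\bu,
\qquad\mathfrak a_\bu=(x_{a,\bv}:\bv\text{ disjoint from }\bu).
\]
It is enough to prove that $\mathcal N$ is $\Inc$-Noetherian.

\emph{Step 3: leading terms.} The lexicographic ordering of $\tup{\Omega}{n}$ is a well-ordering preserved by $\Inc$. The leading components of the elements of an $\Inc$-invariant submodule span an $\Inc$-invariant submodule of the form $\bigoplus I_\bu\zeta_\bu$. Two nested submodules with the same leading components are equal, by well-foundedness. So we need the chain condition only for submodules of this form.

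Construct a ring $R'$ from $R$ by replacing the family $x_a$ with finitely many families $x_\tau$. Here $\tau$ ranges over the injections $P\to\{1,\dots,n\}$ with $\emptyset\neq P\subseteq\{1,\dots,k_a\}$, and $x_\tau$ is indexed by $\tup{\Omega}{k_a-|P|}$. Let $B'$ be the quotient of $R'$ by its off-diagonal $2$-minors. For each $\bu$ define $\pi_\bu\colon R'\to B/\mathfrak a_\bu$ as follows. The unchanged indeterminates go to themselves. If $\bv$ meets $\bu$, then $x_{\tau,\bv}\mapsto0$. Otherwise $x_{\tau,\bv}\mapsto x_{a,\bw}$, where $w_\nu=u_{\tau(\nu)}$ for $\nu\in P$ and the other entries of $\bw$ are those of $\bv$, in order.

Each $\pi_\bu$ is surjective. It sends an off-diagonal $2$-minor to zero or to another such minor, so it factors through $B'$. Together the $\pi_\bu$ give an $\Inc$-equivariant surjection $F_n(B')\to\mathcal N$. The preimage of an $\Inc$-invariant submodule $\bigoplus I_\bu\zeta_\bu$ is the $\Inc$-invariant $B'$-submodule $\bigoplus\pi_\bu^{-1}(I_\bu)\zeta_\bu$. By induction $F_n(B')$ is $\Inc$-Noetherian, which finishes the proof.
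\end{proof}

\subsection{Failure in positive characteristic}\label{charp}
Let $K$ be a field of characteristic $p>0$. For $p=2$, Krasilnikov showed that products of $2\times2$ minors along cycles generate an ideal which is not finitely generated up to symmetry; see \cite[Section~1]{DEKL} and \cite[Theorem~3]{dCK}. The idea goes back to Vaughan-Lee, and related examples appear in \cite{dCK,G24,G25}. We use the $(p-1)$st powers of such cycles. With Section~\ref{chem} in mind, we work with one indeterminate per index.

Put $N=2p$ and $M=(2p-2)N+p-1$. Let $\Gamma\subseteq\N$ be the monoid generated by $N$ and $N+1$; it is the union of the intervals $[dN,dN+d]$, and it contains $M$. Let
\[
S=K\big[t_i^N,\ t_i^{N+1}:i\in\Omega\big],
\]
and let $\mathcal J$ be the ideal of $S$ spanned by the monomials in which some $t_i$ has an exponent $u$ with $M-u\notin\Gamma$. Define the following polynomials with integer coefficients:
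\begin{gather*}
b_{ij}=(t_it_j)^N(t_i-t_j),\qquad e_{ij}=b_{ij}^{\,p-1},\qquad c_n=e_{12}e_{23}\cdots e_{n-1,n}e_{n1},\\
\alpha_i=t_i^{N(p-1)},\qquad\alpha_i^*=t_i^{(N+1)(p-1)}.
\end{gather*}
Note that $\alpha_i\alpha_i^*=t_i^M$. Let $B\subseteq S$ be the $K$-algebra generated by the $b_{ij}$.

Over $K$ we have $(t_i-t_j)^{p-1}=\sum_{u=0}^{p-1}t_i^ut_j^{p-1-u}$. Among the powers $\alpha_h^2t_h^u$ with $0\leq u\leq2p-2$, only $t_h^M$ lies outside $\mathcal J$. Expanding, we obtain for distinct $h,i,j$:
\begin{equation}\label{cong}
e_{ih}e_{hj}\equiv t_h^Me_{ij},\qquad
e_{ih}e_{hi}\equiv p\,t_h^Mt_i^M=0,\qquad
e_{ih}\alpha_h^*\equiv t_h^M\alpha_i^*\pmod{\mathcal J}.
\end{equation}
In particular $c_n\in B\cap\mathcal J$ for all $n\geq2$.

\begin{lem}\label{psi}
For each $n\geq3$ there is a $K$-linear map $\psi_n\colon B\to K$ such that $\psi_n(c_n)=1$, and $\psi_n(gB)=0$ whenever $g\in B\cap\mathcal J$ involves at most $n-2$ indices.
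\end{lem}

\begin{proof}
For distinct $i,j\leq n$, let $\Lambda_{ij}\colon S\to K$ extract the coefficient of
\[
t_i^{M+p-1}\,t_j^{M-p+1}\prod_{h\leq n,\ h\neq i,j}t_h^M.
\]
We claim that the restriction of $\Lambda_{ij}$ to $B$ does not depend on $(i,j)$.

Consider a product of $b$'s in which the index $h$ appears $d_h$ times. The exponents of $t_h$ in it lie in $[d_hN,d_hN+d_h]$. Since $N>2p-2$, all $\Lambda_{ij}$ vanish on it unless $d_h=2p-2$ for $h\leq n$ and $d_h=0$ for $h>n$. In that case the product equals $(t_1\cdots t_n)^{(2p-2)N}P$. The polynomial $P$ is homogeneous of degree $n(p-1)$, has degree at most $2p-2$ in each $t_h$, and is invariant under simultaneous translation of the indeterminates.

Let $\lambda_h$ extract the coefficient of $t_h^{p-1}$. We have $\binom{u}{p-1}\equiv0\pmod p$ for $p\leq u\leq2p-2$. Hence, on polynomials of degree at most $2p-2$ in $t_h$, the value of $\lambda_h$ is unchanged by a translation of $t_h$. It follows that $\lambda_hP$ is again translation invariant.

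Fix distinct $i,j,l\leq n$ and apply $\lambda_h$ to $P$ for all other $h\leq n$. The result $P'$ is translation invariant and homogeneous of degree $3p-3$. So it is a form in $t_i-t_j$ and $t_j-t_l$. Its degree in $t_i$ is at most $2p-2$, so it is divisible by $(t_j-t_l)^{p-1}$. By symmetry,
\[
P'=\gamma\,\big((t_i-t_j)(t_j-t_l)(t_l-t_i)\big)^{p-1}\qquad\text{for some }\gamma\in K.
\]
This polynomial is symmetric over $K$, and the coefficient of $t_i^{2p-2}t_l^{p-1}$ in it is $\gamma$. Thus the maps $\Lambda$ belonging to the six ordered pairs from $\{i,j,l\}$ all take the value $\gamma$ on our product. Any two ordered pairs are linked by a sequence of such triples, and the claim follows.

Let $\psi_n$ be the common restriction. The operator $\lambda_h$ sends $(t_i-t_h)^{p-1}(t_h-t_j)^{p-1}$ to $(t_i-t_j)^{p-1}$, so it shortens a cycle by one. For $c_n$ this gives $\gamma=1$.

Finally, let $g\in B\cap\mathcal J$ involve at most $n-2$ indices, and choose distinct $i,j\leq n$ which do not occur in $g$. Each monomial of $g$ contains some $t_h$ with an exponent $u$ such that $M-u\notin\Gamma$. Then $u\neq0$, so $h\neq i,j$. In any multiple of this monomial by a monomial of $S$, the exponent of $t_h$ is neither $0$ nor $M$. Hence $\Lambda_{ij}(gS)=0$.
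\end{proof}

\begin{cor}\label{notnoeth}
The element $c_n$ does not lie in the ideal of $B$ generated by the elements of $B\cap\mathcal J$ which involve at most $n-2$ indices. In particular, $B$ is not $\Sy$-Noetherian. \qed
\end{cor}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency follows from Propositions~\ref{rational} and~\ref{rankone}. Suppose that $r\geq2$ and that $A$ does not contain $\Q$. Then some prime $p$ is not a unit of $A$, so $A$ has a residue field $K$ of characteristic $p$. Choose $a$ with $k_a\geq2$. Send $x_{a,\bu}$ to $b_{u_1u_2}$, and send the other indeterminates to $0$. Since $b_{ij}$ has two terms, Lemma~\ref{polyrank} gives an equivariant surjection $R/D_r\to B$. Now apply Corollary~\ref{notnoeth}.
\end{proof}

Da~Costa and Krasilnikov \cite{dCK} ask for which $k$ and $p$ the ring of maximal minors of a matrix with $k$ rows is Noetherian up to symmetry. For $k=1$ it always is, and the other cases are settled by the same lemma.

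\begin{cor}
Let $k\geq2$. Over a field of positive characteristic, the algebra generated by the maximal minors of a generic $k\times\Omega$ matrix is not $\Sy$-Noetherian.
\end{cor}

\begin{proof}
Relabel the columns by $\Omega\sqcup H$ with $|H|=k-2$. Let $[ij]$ be the minor on the columns $i$, $j$ and $H$, and put $\tilde c_n=([12][23]\cdots[n1])^{p-1}$. If the algebra were Noetherian up to symmetry, then for large $n$ we could write $\tilde c_n$ as a linear combination of terms $g\cdot\sigma\tilde c_j$. Here $3\leq j\leq n-2$, each $g$ is a product of minors, and we may assume that each term has the same degree as $\tilde c_n$ in every column.

In each column of $H$, the degree of $\tilde c_j$ is $j(p-1)>2p-2$. This forces $\sigma H=H$. Each term is a product of $n(p-1)$ minors and has degree $n(p-1)$ in each column of $H$, so all of its minors contain $H$. Specialize column $i\in\Omega$ to $(t_i^{N+1},t_i^N,0,\dots,0)$, and the columns in $H$ to the last $k-2$ unit vectors. Then $[ij]\mapsto b_{ij}$, and we contradict Corollary~\ref{notnoeth}.
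\end{proof}

\section{Chains of ideals of bounded rank}\label{chains}

We now pass to finitely many indeterminates, using the terminology of \cite[Section~4]{AH}. Let $R_n\subseteq R$ be generated over $A$ by the $x_{a,\bu}$ whose indices are at most $n$; the symmetric group $\Sy_n$ acts on it. For a subset $I$ of $R_n$, let $L_n(I)$ be the ideal of $R_n$ generated by $\Sy_nI$. A chain of ideals $I_n\subseteq R_n$ is \emph{symmetrization invariant} if $L_n(I_j)\subseteq I_n$ for all $j\leq n$. It \emph{stabilizes} if there is an $n_0$ with $I_n=L_n(I_{n_0})$ for all $n\geq n_0$.

Finite generation of $\bigcup_nI_n$ does not immediately give stabilization, because an expression for an element of $I_n$ may use indices larger than $n$. We keep track of the indices by means of extra indeterminates.

\begin{thm}\label{chainthm}
Suppose that $r=1$ or $A\supseteq\Q$. Let $(I_n)$ be a symmetrization invariant chain such that each $I_n$ contains the off-diagonal $(r+1)$-minors with indices at most $n$. Then the chain stabilizes.
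\end{thm}

\begin{proof}
Adjoin to $R$ indeterminates $w_i$, $i\in\Omega$. By Propositions~\ref{rational} and~\ref{rankone}, the ring $R[w]/D_rR[w]$ is $\Sy$-Noetherian. Consider the invariant ideal of $R[w]$ generated by $D_r$ and the sets $w_1\cdots w_jI_j$. It is already generated by $D_r$ and the orbits of those sets with $j\leq n_0$, for some $n_0\geq(r+1)\max_ak_a$.

Let $n\geq n_0$ and $g\in I_n$, and express $w_1\cdots w_ng$ in terms of these generators. Apply the $R_n$-algebra homomorphism $R[w]\to R_n$ which sends $w_1,\dots,w_n$ to $1$ and every indeterminate with an index larger than $n$ to $0$. An off-diagonal minor goes to $0$ or to a minor with indices at most $n$. The latter involves at most $n_0$ indices and so lies in $L_n(I_{n_0})$. A generator $\sigma(w_1\cdots w_jg')$ with $g'\in I_j$ goes to $0$ unless $\sigma$ maps $\{1,\dots,j\}$ into $\{1,\dots,n\}$. In that case it goes to $\sigma g'\in L_n(I_{n_0})$. Hence $g\in L_n(I_{n_0})$.
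\end{proof}

\begin{cor}\label{kernels}
Let $A\supseteq\Q$, let $\phi\colon R\to A'[t_{c,i}]$ be as in Lemma~\ref{polyrank}, and put $Q_n=R_n\cap\ker\phi$. Then every invariant ideal containing $\ker\phi$ is generated by finitely many orbits, and every symmetrization invariant chain with $I_n\supseteq Q_n$ stabilizes.
\end{cor}

\begin{proof}
By Lemma~\ref{polyrank}, $\ker\phi\supseteq D_r$ for some $r$, and $D_r$ is generated by finitely many orbits. Apply Proposition~\ref{rational} and Theorem~\ref{chainthm}.
\end{proof}

The conjecture in \cite[Section~1.1]{DEFM} states that a morphism of finitely generated FI-algebras over $A$, whose target is generated in width at most one, has a finitely generated kernel. The source of such a morphism is a quotient of some $(R_n)_n$, and the morphism lifts to a map $\phi$ as above \cite[Section~4]{DEFM}. Its kernel is then the image of a chain containing $(Q_n)$. As each $R_n$ is Noetherian, Corollary~\ref{kernels} proves the conjecture for $A\supseteq\Q$.

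Higher syzygies can be bounded in the same way.

\begin{cor}
Let $A=A'=K$ be a field of characteristic zero. Suppose that the $f_a$ of Lemma~\ref{polyrank} are homogeneous of positive degree, and give $x_{a,\bu}$ the degree of $f_a$. Then for each $j\geq1$, the degrees in which $\Tor_j^{R_n}(R_n/Q_n,K)$ is nonzero are bounded independently of $n$.
\end{cor}

\begin{proof}
This module is the $j$th homology of the Koszul complex $(R_n/Q_n)\otimes\bigwedge Y_n$, where $Y_n$ is the span of the indeterminates of $R_n$. Adjoin an indeterminate $\zeta_\tau$ for each $j$-tuple $\tau$ of indeterminates of $R$. The $\zeta_\tau$ form finitely many families, each indexed by some $\tup{\Omega}{l}$. The free $R_n$-module $F_n$ on those $\zeta_\tau$ with indices at most $n$ maps onto the $j$th term of the complex. Let $Z_n\subseteq F_n$ be the preimage of the cycles.

The ideals $Q_n+Z_n+(\zeta)^2$ of $R_n[\zeta]$ satisfy the hypotheses of Theorem~\ref{chainthm} for large $r$. So there is an $n_0$ such that, for $n\geq n_0$, the module $Z_n$ is generated by $Q_nF_n$ and the translates of $Z_{n_0}$. The cycles are therefore generated in bounded degree. The indeterminates of $R_n$ annihilate the homology, and the result follows.
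\end{proof}

\section{The Problems from Chemistry and Statistics}\label{chem}

Given $f\in A[y_1,\dots,y_k]$, take $m=1$ and $k_1=k$, and define
\[
\phi\colon R\to A[t_1,t_2,\dots],\qquad x_\bu\mapsto f(t_{u_1},\dots,t_{u_k}).
\]
The ideals $Q_n=R_n\cap\ker\phi$ form the \emph{chain induced by $f$}. Whether this chain stabilizes is the problem posed in \cite[Section~5]{AH}, where it is attributed to Dress.

\subsection{Stabilization in characteristic zero}
The following is a special case of Corollary~\ref{kernels}.

\begin{thm}\label{dress}
If $A\supseteq\Q$, then the chain induced by any polynomial stabilizes. \qed
\end{thm}

The Gaussian $k$-factor model with $n$ observed variables consists of the matrices $\Lambda\Lambda^{\mathsf T}+D$, where $\Lambda$ is a real $n\times k$ matrix and $D$ is diagonal and positive definite. The next result answers \cite[Question~29]{DSS}. It was known for $k\leq2$ (see \cite{BD}), and set-theoretically for all $k$ \cite{D10}.

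\begin{cor}
For every $k$ there is an $n_0$ such that, for $n\geq n_0$, the vanishing ideal of the $k$-factor model is generated by the vanishing ideals of its principal $n_0\times n_0$ submatrices.
\end{cor}

\begin{proof}
Apply Corollary~\ref{kernels} over $\mathbb R$ to the map
\[
x_{1,(i,j)}\mapsto\sum_{c=1}^kt_{c,i}t_{c,j},\qquad x_{2,(i)}\mapsto t_{0,i}+\sum_{c=1}^kt_{c,i}^2,
\]
and then identify $x_{1,(i,j)}$ with $x_{1,(j,i)}$. The condition $t_{0,i}>0$ does not change the vanishing ideal.
\end{proof}

\subsection{A chain which does not stabilize}
The hypothesis of Theorem~\ref{dress} cannot be weakened.

\begin{thm}\label{counter}
For every prime $p$ there is a polynomial $f$ in twelve indeterminates, with integer coefficients, which has the following property. Over any $A$ in which $p$ is not a unit, $\ker\phi$ is not generated by finitely many orbits. In particular, the chain induced by $f$ does not stabilize.
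\end{thm}

Let $K$ be a residue field of $A$ of characteristic $p$, and keep the notation of Section~\ref{charp}. Our plan is to write every $c_n$ as a combination, with coefficients in $B$, of translates of four fixed elements of $\mathcal J$. We then encode these identities as elements of $\ker\phi$.

Define polynomials in $\Z[t_1,\dots,t_5]$, together with integers $d_\kappa$, by
\begin{align*}
\ell_0&=1,&d_0&=0,\\
\ell_1&=e_{31}e_{12}-\alpha_1\alpha_1^*e_{32},&d_1&=2,\\
\ell_2&=\alpha_1\big(\alpha_1^*e_{42}e_{23}-e_{12}\alpha_2^*e_{43}\big),&d_2&=3,\\
\ell_3&=\alpha_5\big(\alpha_1^*e_{42}e_{23}-e_{12}\alpha_2^*e_{43}\big),&d_3&=3,\\
\ell_4&=\alpha_4\alpha_1^*e_{23}e_{32},&d_4&=3.
\end{align*}
By \eqref{cong}, the images of $\ell_1,\dots,\ell_4$ in $S$ lie in $\mathcal J$. Write $\ell_\kappa(\bv)$ for $\ell_\kappa(t_{v_1},\dots,t_{v_5})$, and omit the final entries of $\bv$ when they are not used.

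\begin{lem}\label{telescope}
For $n\geq5$ there is an identity over $\Z$ of the form
\[
c_n=\sum_j\ell_{\kappa_j}(\bv_j)\,\mu_j,
\]
where $1\leq\kappa_j\leq4$, each $\bv_j$ consists of five distinct indices at most $n$, and $\mu_j$ is a product of $n-d_{\kappa_j}$ factors $e_{hi}$ with $h,i\leq n$.
\end{lem}

\begin{proof}
We move the vertices of the cycle, one at a time, onto a path. Put $T_0=c_n$, and for $1\leq j\leq n-2$ put
\[
T_j=\big(\alpha_1e_{12}\cdots e_{j-1,j}\,\alpha_j^*\big)\big(e_{j+1,j+2}\cdots e_{n-1,n}\,e_{n,j+1}\big).
\]
Then, with empty products equal to $1$,
\begin{align*}
T_0-T_1&=\ell_1(1,2,n)\,e_{23}\cdots e_{n-1,n},\\
T_1-T_2&=\ell_2(1,2,3,n)\,e_{34}\cdots e_{n-1,n},\\
T_j-T_{j+1}&=\ell_3(j,j+1,j+2,n,1)\,(e_{12}\cdots e_{j-1,j})(e_{j+2,j+3}\cdots e_{n-1,n}),\\
T_{n-2}&=\ell_4(n-2,n-1,n,1)\,e_{12}\cdots e_{n-3,n-2},
\end{align*}
where $2\leq j\leq n-3$ in the third line. Add these equations.
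\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Put $L=N^2$, so that $L>M$ and $p\mid L$. With $W=(w_0w_1\cdots w_6)^L$, define
\[
f(t_1,\dots,t_5,w_0,\dots,w_6)=W\,b_{12}+\sum_{\kappa=0}^4W^{1+(p-1)d_\kappa}\,(w_\kappa-w_6)\,\ell_\kappa .
\]
All exponents in $f$ lie in $\Gamma$, and the exponent of each $w_j$ in each term is at least $L$. So reduction to $K$ turns $\phi$ into a map $\bar\phi\colon R\to S$. We write the indeterminates of $R$ as $x_{\bv,\bh}$, with $\bv=(v_1,\dots,v_5)$ and $\bh=(h_0,\dots,h_6)$.

Fix $n\geq5$. We shall show that $\ker\phi$ is not generated by its elements involving at most $n-2$ indices. Since $n$ is arbitrary, this proves the theorem.

\emph{A linear form which vanishes on multiples of small relations.} Let $H=\{n+1,\dots,n+7\}$. Put $\eta_{n+1}=1$, and $\eta_h=0$ for the other $h\in H$. Let $\epsilon^2=0$, and define a homomorphism $\chi\colon R\to B[\epsilon]$, extending $A\to K$, by
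\[
\chi(x_{\bv,\bh})=
\begin{cases}
b_{v_1v_2}+(\eta_{h_0}-\eta_{h_6})\,\epsilon&\text{if $\bh$ is an ordering of $H$,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $\rho\colon S\to S[\epsilon]$ be the substitution $t_h\mapsto1+\eta_h\epsilon$ for $h\in H$. We claim that
\begin{equation}\label{compare}
\chi\equiv\rho\circ\bar\phi\pmod{\mathcal J[\epsilon]}.
\end{equation}
It is enough to check this on each $x_{\bv,\bh}$. If some $h_j\notin H$, then $t_{h_j}$ has exponent greater than $M$ in every term of $\rho\bar\phi(x_{\bv,\bh})$, so both sides are congruent to $0$. Otherwise $\bh$ is an ordering of $H$, and $\bv$ is disjoint from $H$. Then $W$ becomes $(1+\epsilon)^L=1$, and \eqref{compare} follows from $\ell_0=1$ and $\ell_1,\dots,\ell_4\in\mathcal J$.

For $g\in R$ write $\chi(g)=g_0+g_1\epsilon$, and put $\Psi(g)=\psi_n(g_1)$. Suppose that $g\in\ker\phi$ involves at most $n-2$ indices. Then $g_0$ and $g_1$ involve at most $n-2$ indices, and by \eqref{compare} they lie in $B\cap\mathcal J$. Lemma~\ref{psi} now gives
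\[
\Psi(gg')=\psi_n(g_0g_1'+g_1g_0')=0\qquad\text{for all }g'\in R.
\]
It remains to find an element of $\ker\phi$ on which $\Psi$ is nonzero.

\emph{A large relation.} Let $\Pi=\prod_{h\in H}t_h^L$. Let $\bv$ have entries at most $n$, let $0\leq\kappa\leq4$, and let $h,h'\in H$ be distinct. Choose an ordering $\bh$ of $H$ with $h_\kappa=h$ and $h_5=h'$, and let $\bh'$ be obtained by exchanging these two entries. Put $Z_{\kappa,\bv}^{h,h'}=x_{\bv,\bh}-x_{\bv,\bh'}$. Since $w_5$ enters $f$ only through $W$,
\[
\phi\big(Z_{\kappa,\bv}^{h,h'}\big)=\Pi^{1+(p-1)d_\kappa}(t_h-t_{h'})\,\ell_\kappa(\bv),
\qquad
\chi\big(Z_{\kappa,\bv}^{h,h'}\big)=\delta_{\kappa0}\,(\eta_h-\eta_{h'})\,\epsilon.
\]
For distinct $i,j\leq n$, choose such a $\bv$ beginning with $i,j$ and any ordering $\bh$ of $H$, and put
\[
X_{ij}=x_{\bv,\bh}-\sum_{\kappa=0}^4Z_{\kappa,\bv}^{h_\kappa,h_6}.
\]
Then $\phi(X_{ij})=\Pi\,b_{ij}$ and $\chi(X_{ij})=b_{ij}$. For a product $\mu$ of factors $e_{ij}$, let $\mu(X)$ be the corresponding product of the $X_{ij}^{p-1}$. With $h=n+1$, $h'=n+2$, and the notation of Lemma~\ref{telescope}, set
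\[
g=Z_{0,(1,\dots,5)}^{h,h'}\,c_n(X)-\sum_jZ_{\kappa_j,\bv_j}^{h,h'}\,\mu_j(X).
\]
The powers of $\Pi$ in the images of all the terms agree, and so
\[
\phi(g)=\Pi^{1+(p-1)n}(t_h-t_{h'})\Big(c_n-\sum_j\ell_{\kappa_j}(\bv_j)\mu_j\Big)=0.
\]
On the other hand $\chi(g)=c_n\epsilon$, and therefore $\Psi(g)=\psi_n(c_n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
A subalgebra as in (2) is the image of a homomorphism as in (3). Hence (1) implies (2), (3) and (4), by Corollary~\ref{kernels}. If (1) fails, some prime $p$ is not a unit of $A$. Then the subalgebra of $A[t_1,t_2,\dots]$ generated by the $b_{ij}$ maps onto $B$, so (2) fails by Corollary~\ref{notnoeth}. Statements (3) and (4) fail by Theorem~\ref{counter}.
\end{proof}

Our arguments give no explicit value for the index at which a chain stabilizes, and the polynomial in Theorem~\ref{counter} depends on $p$. We end with a question which the second point leaves open.

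\begin{question}
Fix $f\in\Z[y_1,\dots,y_k]$. Does the chain induced by $f$ stabilize over $\mathbb F_p$ for all but finitely many primes $p$?
\end{question}

\end{document}
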